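\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\L{\mathbb L}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\newcommand{\BD}{\mathbb D}
\newcommand{\kk}{\Bbbk}
\newcommand{\cB}{\mathcal B}
\newcommand{\KVar}{K_0(\mathrm{Var}/\kk)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}

\title[L-equivalence and nets of quadrics]{L-equivalence of K3 surfaces,
nets of quadrics,\\ and quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kuznetsov and Shinder: if the Brauer class
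on the double plane $Y$ associated with an intersection $X$ of three quadrics
in $\P^5$ is trivial, and $X$ has a rational point, then $([X]-[Y])\L=0$ in the
Grothendieck ring of varieties. The relation is reduced to the rank of a
$3\times2$ matrix and the extraction of a square root in a quaternion algebra.
The rational point is allowed to lie on a line of $X$. We also obtain the
examples with $[X]\ne[Y]$ by an elementary argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic different from $2$. We write $[T]$ for the
class of a $\kk$-scheme $T$ of finite type in the Grothendieck ring $\KVar$, put
$\L=[\A^1]$, and denote by $\BD(T)$ the bounded derived category of coherent
sheaves on $T$.

\subsection{D-equivalence and L-equivalence}

Smooth projective varieties $X$ and $Y$ are called {\sf D-equivalent} when
$\BD(X)\cong\BD(Y)$, and {\sf L-equivalent} when a power of $\L$ kills $[X]-[Y]$.
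Borisov \cite{Bor} found the first L-equivalent varieties with different classes.
They are also D-equivalent, and Kuznetsov and Shinder \cite{KS} conjectured that,
for simply connected varieties, D-equivalence implies L-equivalence.
Meinsma \cite{Mei} has disproved this using moduli spaces of sheaves on K3 surfaces.
On the other hand, the implication holds for several families of K3 surfaces,
see \cite{KS,HL,IMOU,SZ}. This note concerns the family treated in \cite{KS}.

\subsection{K3 surfaces and nets of quadrics}

Let $X\subset\P^5$ be a smooth complete intersection of three quadrics, and let
$Y\to\P^2$ be the double cover branched along the discriminant sextic of the net
they span. This pair of surfaces was studied by Mukai \cite{Muk}. When $Y$ is
smooth, the even Clifford algebra of the net defines a class $\alpha_Y\in\Br(Y)$;
we recall the construction in Section~\ref{ss:net}.

For $\kk=\C$, let $M$ be the moduli space of polarized K3 surfaces $(X,H)$ of
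degree~$8$, and let $M^\circ\subset M$ consist of the complete intersections with
smooth $Y$. We denote by $M_d\subset M^\circ$ the locus where $\Pic(X)$ has a
basis $H,C$ with $(H\cdot C)^2-8C^2=d$.

\begin{theorem}[cf.\ {\cite[Theorem~1.9]{KS}}]\label{thm:main}
Let $X\subset\P^5$ be a smooth complete intersection of three quadrics over $\kk$
whose double plane $Y$ is smooth. If $X(\kk)\ne\emptyset$ and $\alpha_Y=0$, then
\[
\BD(X)\cong\BD(Y)\qquad\text{and}\qquad([X]-[Y])\L=0.
\]
If $\kk=\C$, then $\alpha_Y=0$ and $[X]\ne[Y]$ for every $X$ in the countable union
\[
M'=\bigcup_{m\ge5\ \mathrm{odd}}M_{m^2}.
\]
For all but finitely many of these $m$, the locus $M_{m^2}$ has codimension one:
it contains the very general point of a divisor in $M$.
\end{theorem}

In \cite{KS} the point of $X$ is required to lie on no line of $X$, a condition
that we do not need. The loci $M_{m^2}$ are the ones used in
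\cite[Lemma~3.10]{KS}. They are called locally closed there, but this has to be
read as allowing the removal of countably many subvarieties, where the Picard
number jumps. Remark~\ref{rem:sharp} shows that no nonempty Zariski locally closed
subset of codimension one has the stated properties.

The derived equivalence predates \cite{KS} and is quoted there from \cite{Kuz}.
We quote it as well. What has to be proved is the relation in $\KVar$ and the
assertion about $M'$.

We keep the basic idea of Kuznetsov and Shinder, which is to compute in two ways
the class of a fourfold $\bar Q\subset\P^2\times\P^4$. The two resulting formulas,
the role of curves of odd degree, and the choice of discriminants are also theirs.
Their proof develops hyperbolic reduction over a base, uses Morita invariance of
sheaves of Clifford algebras and the relative Hilbert scheme of lines, identifies
$\bar Q$ with a blowup of $\P^4$, computes intersections in its Chow ring, and
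finally applies an isomorphism criterion of Madonna and Nikulin \cite{MN}.

None of these steps is needed if one works over residue fields. Over a point
of~$\P^4$, the fiber of $\bar Q$ is the left kernel of a $3\times2$ matrix whose
right kernel describes $X$. Over a point of $\P^2$, the fiber is a quadric surface,
and the vanishing of $\alpha_Y$ provides a quaternion which is a smooth point of it.
This single argument covers the split, inert and ramified fibers of $Y\to\P^2$.
For the examples, Springer's theorem replaces the Chow ring computation, and $X$
differs from $Y$ simply because it has no divisor of square $2$.

Section~\ref{sec:quadrics} contains the statements about quadrics over a field,
and Section~\ref{sec:nets} applies them to the net. No result of \cite{KS} is used.

\section{Quadric surfaces in the Grothendieck ring}\label{sec:quadrics}

\subsection{Preliminaries on piecewise isomorphisms}

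For schemes $T,T'$ of finite type over a field, we write $T\sim T'$ if they admit
finite partitions into reduced locally closed subschemes $T_i$ and $T'_i$ with
$T_i\cong T'_i$. The following spreading out principle is standard; see \cite{NS},
and \cite{SZ} for an application to L-equivalence.

\begin{lemma}\label{lem:fibers}
Let $T\to S$ and $T'\to S$ be morphisms of $\kk$-schemes of finite type.
If $T_s\sim T'_s$ over $\kk(s)$ for every point $s\in S$, closed or not,
then $[T]=[T']$ in $\KVar$.
\end{lemma}

\begin{proof}
We may assume that $S$ is reduced and nonempty. Let $s$ be a generic point of $S$.
The partitions of $T_s$ and $T'_s$ and the isomorphisms between their pieces are
given by finitely many equations, so they extend over an open neighborhood $U$
of~$s$. Thus $[T_U]=[T'_U]$, and Noetherian induction applies to $S\setminus U$.
\end{proof}

\subsection{The Clifford algebra and rational points}

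Let $K$ be a field of characteristic different from $2$, and let $g$ be a quadratic
form over $K$ in four variables, of rank at least $3$. We consider the quadric
$G=\{g=0\}\subset\P^3_K$ and the even Clifford algebra $C_0(q)$ of the form
$q=\langle1,-1\rangle\perp g$.

Rescaling $g$ changes neither $G$ nor $C_0(q)$. After writing
$g=\langle c_1,c_2,c_3,c_4\rangle$ with $c_1c_2c_3\ne0$ and multiplying by
$-c_1c_2c_3$, we may therefore assume that
\[
g=\langle a,b,-ab,-\delta\rangle,\qquad a,b\in K^\times,\quad\delta\in K.
\]
The value $\delta=0$ is allowed. Put $Z=K[t]/(t^2-\delta)$, and let $A$ be the
quaternion algebra over $K$ with $i^2=a$, $j^2=b$, $ij=-ji$. Recall that a pure
quaternion $u=xi+yj+z\,ij$ has square $ax^2+by^2-abz^2$. Hence
\begin{equation}\label{eq:g}
g(x,y,z,v)=u^2-\delta v^2 .
\end{equation}

\begin{lemma}\label{lem:clifford}
We have $C_0(q)\cong\Mat_2(A\otimes_KZ)$. In particular, $Z$ is the center of~$C_0(q)$.
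\end{lemma}

\begin{proof}
Take an orthogonal basis $e_1,\dots,e_6$ with squares $1,-1,a,b,-ab,-\delta$, and set
\[
\sigma=e_1e_2,\quad \tau=e_1e_3e_4e_5,\quad
i=\frac{e_4e_5}{b},\quad j=\frac{e_3e_5}{a},\quad t=\frac{e_1\cdots e_6}{ab}.
\]
The squares of these elements are $1,\,-a^2b^2,\,a,\,b,\,\delta$. The pairs
$\sigma,\tau$ and $i,j$ anticommute, and all other pairs commute. Since $\sigma^2=1$,
the quaternion algebra generated by $\sigma$ and $\tau$ is $\Mat_2(K)$. We obtain a
homomorphism $\Mat_2(K)\otimes A\otimes Z\to C_0(q)$. It is bijective, because the
products of the $32$ subsets of our five elements are nonzero multiples of the
$32$ even monomials in $e_1,\dots,e_6$.
\end{proof}

For nondegenerate forms, the link between isotropy of $g$ and splitting of
$A\otimes Z$ is classical. We give an argument that does not depend on whether
$Z$ is a field, a product of two fields, or the ring of dual numbers.

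\begin{proposition}\label{prop:quadric}
\textup{(i)} If $C_0(q)\cong\Mat_4(Z)$ as a $Z$-algebra, then
\[
G\sim\A^2_K\sqcup\Spec K\sqcup(\A^1_K\times\Spec Z).
\]
\textup{(ii)} If $Z$ is a field and $G$ has a point over an extension of $K$ of odd
degree, then $C_0(q)\cong\Mat_4(Z)$.
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:clifford}, $Z^4$ is a module over $\Mat_2(A\otimes Z)$, so it
has the form $N\oplus N$ for an $A\otimes Z$-module $N$. Here $\dim_KN=4$, and $Z$
acts faithfully on $N$. Modules over the simple algebra $A$ are determined by their
dimension, so $N\cong A$ as a left $A$-module. Consequently $t$ acts as right
multiplication by some $u\in A$. We have $u^2=\delta$, and $u\notin K$ by faithfulness.
A nonscalar quaternion with scalar square is pure, so $u=xi+yj+z\,ij$ with
$(x,y,z)\ne0$. By \eqref{eq:g}, $(x:y:z:1)$ is a smooth $K$-point of $G$.

This point splits a hyperbolic plane off $g$. Comparing determinants, we find
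coordinates in which
\[
g=y_0y_1+c\,(y_2^2-\delta y_3^2),\qquad c\in K^\times.
\]
The part of $G$ with $y_0\ne0$ is $\A^2_K$. The part with $y_0=0$ consists of the
point $(0:1:0:0)$ and the subset $\{y_3=1,\ y_2^2=\delta\}\cong\A^1_K\times\Spec Z$.

(ii) Springer's theorem \cite[Theorem~VII.2.7]{Lam} says that a quadratic form which
is isotropic over an extension of odd degree is isotropic. So, by \eqref{eq:g},
$u^2=\delta v^2$ for a pure quaternion $u$ and some $v\in K$, not both zero. Then
$(u-vt)(u+vt)=0$ in $A\otimes Z$, and both factors are nonzero. A quaternion algebra
with zero divisors is split, and Lemma~\ref{lem:clifford} finishes the proof.
\end{proof}

\section{Intersections of three quadrics}\label{sec:nets}

\subsection{The net and its Brauer class}\label{ss:net}

Let $X=\{q_1=q_2=q_3=0\}\subset\P^5$ be a smooth complete intersection, and assume
that $Y$ is smooth. For a point $w\in\P^2$, closed or not, choose homogeneous
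coordinates in $\kk(w)$ and put $q_w=\sum w_iq_i$. Each $q_w$ has rank at least $5$:
otherwise the determinant would vanish to order at least $2$ at $w$, and $Y$ would
be singular.

The algebras $C_0(q_w)$ are the fibers of a sheaf of algebras on $\P^2$. The spectrum
of its center is $Y$, and the sheaf is the pushforward of an Azumaya algebra $\cB$ of
degree $4$ on $Y$, see \cite[Section~3.5 and Proposition~3.13]{Kuz}. By definition
$\alpha_Y=[\cB]$. Thus the fiber $Y_w$ is the spectrum of the center of $C_0(q_w)$,
and $\cB|_{Y_w}=C_0(q_w)$. Moreover, there is an equivalence
\begin{equation}\label{eq:derived}
\BD(X)\cong\BD(Y,\alpha_Y)
\end{equation}
with the derived category of coherent $\cB$-modules. This is \cite[Theorem~5.5]{Kuz};
for an arbitrary base field see \cite[Section~2.3]{ABB}.

Now let $P\in X(\kk)$. Choose coordinates $(x_0:x)=(x_0:x_1:\dots:x_5)$ in which
$P=(1:0:\dots:0)$. Then
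\[
q_i=x_0\,l_i(x)+f_i(x),
\]
with $l_i$ linear and $f_i$ quadratic. The forms $l_1,l_2,l_3$ are linearly
independent, since $X$ is smooth at $P$. Put $l_w=\sum w_il_i$ and $f_w=\sum w_if_i$,
and define
\[
\bar Q=\{(w,x)\in\P^2\times\P^4\mid l_w(x)=f_w(x)=0\}.
\]

The fiber $\bar Q_w$ is the quadric surface defined by the restriction $g_w$ of $f_w$
to the hyperplane $l_w=0$. Taking $l_w$ as one of the coordinates, we can write
$f_w=h\,l_w+g_w$ with $h$ linear, so that
\[
q_w=(x_0+h)\,l_w+g_w\cong\langle1,-1\rangle\perp g_w .
\]
In particular $g_w$ has rank at least $3$. Hence Proposition~\ref{prop:quadric}
applies over $K=\kk(w)$, with $G=\bar Q_w$ and $\Spec Z=Y_w$.

\subsection{Two relations in the Grothendieck ring}

We first project $\bar Q$ to $\P^4$.

\begin{lemma}\label{lem:x}
We have $[\bar Q]=[\P^4]+\L^2+[X]\L$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\P^4$ be the line $l_1=l_2=l_3=0$. Map
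$T=(X\setminus P)\sqcup\Lambda$ to $\P^4$ by the projection from $P$ and the inclusion.
For a point $x\in\P^4$, let $r$ be the rank of the $3\times2$ matrix with columns
$l(x)=(l_i(x))$ and $f(x)=(f_i(x))$.

The fiber $\bar Q_x$ is the projectivized left kernel of this matrix, that is,
$\P^{2-r}$. The projectivized right kernel is
\[
\{(\lambda:\mu)\mid\lambda\,l(x)+\mu f(x)=0\}=\P^{1-r},
\]
where $\P^{-1}=\emptyset$. Its part with $\mu\ne0$ is the fiber of $X\setminus P$
over $x$, by setting $x_0=\lambda/\mu$. Its part with $\mu=0$ is the fiber of
$\Lambda$. Thus $T_x\sim\P^{1-r}$. For $r=0,1,2$ we have
$\P^{2-r}\sim\mathrm{pt}\sqcup(\A^1\times\P^{1-r})$, so Lemma~\ref{lem:fibers} gives
$[\bar Q]=[\P^4]+[T]\L$. Finally, $[T]=([X]-1)+(\L+1)=[X]+\L$.
\end{proof}

Next we project to $\P^2$.

\begin{lemma}\label{lem:y}
If $\alpha_Y=0$, then $[\bar Q]=[\P^2](1+\L^2)+[Y]\L$.
\end{lemma}

\begin{proof}
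By assumption $\cB$ is the endomorphism algebra of a vector bundle of rank~$4$.
This bundle is free on the finite scheme $Y_w=\Spec Z$, so $C_0(q_w)\cong\Mat_4(Z)$
for every $w\in\P^2$. By Proposition~\ref{prop:quadric}(i), the $\P^2$-schemes
$\bar Q$ and $(\A^2\times\P^2)\sqcup\P^2\sqcup(\A^1\times Y)$ have piecewise
isomorphic fibers, and Lemma~\ref{lem:fibers} applies.
\end{proof}

\subsection{Nontrivial examples}

In this subsection $\kk=\C$.

\begin{lemma}\label{lem:odd}
If $X$ contains an integral curve $\Gamma$ of odd degree, then $\alpha_Y=0$.
\end{lemma}

\begin{proof}
Choose $P\in X\setminus\Gamma$. Let $w$ be the generic point of $\P^2$ and $K=\C(w)$,
so that $Z=\C(Y)$ is a field. The hyperplane $l_w=0$ in $\P^5_K$ contains a closed
point of $\Gamma_K$ of odd degree. Indeed, it either meets $\Gamma_K$ in a finite
scheme of degree $\deg\Gamma$, or contains $\Gamma_K$, which has $K$-points.
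At this point $q_w=l_w=0$, hence also $f_w=0$. Its projection from $P$ is therefore a
point of $\bar Q_w$ over an extension of odd degree. By
Proposition~\ref{prop:quadric}(ii), $\alpha_Y$ vanishes in $\Br(\C(Y))$. Since $Y$ is
smooth, the map $\Br(Y)\to\Br(\C(Y))$ is injective \cite[Corollary~IV.2.6]{Mil}.
\end{proof}

\begin{lemma}\label{lem:examples}
If $m\ge5$ is odd and $X\in M_{m^2}$, then $\alpha_Y=0$ and $[X]\ne[Y]$.
\end{lemma}

\begin{proof}
Since $(H\cdot C)^2-8C^2=m^2$, the number $H\cdot C$ is odd. So some integral curve on
$X$ has odd degree, and $\alpha_Y=0$ by Lemma~\ref{lem:odd}.

Every class $D=xH+yC$ satisfies
\begin{equation}\label{eq:disc}
(H\cdot D)^2-8D^2=(my)^2.
\end{equation}
If $D^2=2$, then the squares $(H\cdot D)^2$ and $(my)^2$ differ by $16$, which forces
$|my|\in\{0,3\}$. Hence $y=0$ and $2=8x^2$, which is impossible. On the other hand,
the pullback of a line to $Y$ has square $2$. Thus $X\not\cong Y$.

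We conclude by a standard argument (cf.\ \cite{LS}). By the theorem of Larsen and
Lunts \cite{LL}, smooth projective complex varieties with the same class are stably
birational. So $[X]=[Y]$ would give a birational map
$X\times\P^n\dashrightarrow Y\times\P^n$. Neither surface is uniruled, so this map and
its inverse send a general fiber $\P^n$ into a fiber. Then $X$ and $Y$ would be
birational K3 surfaces, hence isomorphic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $X(\kk)\ne\emptyset$ and $\alpha_Y=0$. Then \eqref{eq:derived} gives
$\BD(X)\cong\BD(Y)$. Since $[\P^2](1+\L^2)=[\P^4]+\L^2$, Lemmas~\ref{lem:x}
and~\ref{lem:y} give $[X]\L=[Y]\L$.

Now let $\kk=\C$. In view of Lemma~\ref{lem:examples}, it remains to check that the
loci $M_{m^2}$ have the asserted size. The space $M$ is irreducible of dimension $19$.
By Bertini's theorem, $X$ and $Y$ are smooth for a general net, and nets of quadrics
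depend on $54-35=19$ moduli. So $M^\circ$ contains a dense Zariski open subset $U$ of $M$.

For odd $m\ge5$, take the lattice with basis $H,C$ and
\[
H^2=8,\qquad H\cdot C=m,\qquad C^2=0.
\]
It is even of signature $(1,1)$, so it embeds primitively into the K3 lattice
\cite[Corollary~14.3.1]{Huy}. By \eqref{eq:disc} it has no class of square $-2$
orthogonal to $H$. The Torelli theorem and the surjectivity of the period map
\cite[Chapters~6 and~7]{Huy} then provide an irreducible divisor in $M$ whose very
general point has this Picard lattice. These divisors are distinct for distinct $m$,
so all but finitely many of them meet $U$. The very general point of each one that
does belongs to $M_{m^2}$. \qed

\begin{remark}\label{rem:sharp}
The words ``very general'' cannot be dropped. Let $W\subset M^\circ$ be an irreducible
Zariski locally closed subset of codimension one on which $\alpha_Y=0$. For $X\in W$
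we have $\BD(X)\cong\BD(Y)$, so the Picard lattices of $X$ and $Y$ have the same rank
and discriminant \cite[Section~16.3]{Huy}. As $Y$ has a class of square $2$, this
excludes $\Pic(X)=\Z H$. Thus $W$ is covered by countably many Noether--Lefschetz
divisors, and so it is open in one of them. Surfaces of Picard number $20$ are dense
in such a divisor, because they correspond to the rational positive $2$-planes in its
period domain. A K3 surface of Picard number at least $12$ is isomorphic to every
K3 surface D-equivalent to it \cite[Corollary~16.3.8]{Huy}. Hence $X\cong Y$, and
$[X]=[Y]$, at some point of $W$.
\end{remark}

\begin{thebibliography}{IMOU}

\bibitem[ABB]{ABB}
A.~Auel, M.~Bernardara, M.~Bolognesi,
\emph{Fibrations in complete intersections of quadrics, Clifford algebras, derived
categories, and rationality problems}, J. Math. Pures Appl. \textbf{102} (2014), 249--291.

\bibitem[Bor]{Bor}
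L.~Borisov, \emph{The class of the affine line is a zero divisor in the Grothendieck
ring}, J. Algebraic Geom. \textbf{27} (2018), 203--209.

\bibitem[HL]{HL}
B.~Hassett, K.-W.~Lai, \emph{Cremona transformations and derived equivalences of K3
surfaces}, arXiv:1612.07751.

\bibitem[Huy]{Huy}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[IMOU]{IMOU}
A.~Ito, M.~Miura, S.~Okawa, K.~Ueda, \emph{Derived equivalence and Grothendieck ring of
varieties: the case of K3 surfaces of degree 12 and abelian varieties}, arXiv:1612.08497.

\bibitem[Kuz]{Kuz}
A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of
quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

\bibitem[KS]{KS}
A.~Kuznetsov, E.~Shinder, \emph{Grothendieck ring of varieties, D- and L-equivalence, and
families of quadrics}, Selecta Math. (N.S.) \textbf{24} (2018), 3475--3500.

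\bibitem[Lam]{Lam}
T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, American Mathematical
Society, 2005.

\bibitem[LL]{LL}
M.~Larsen, V.~Lunts, \emph{Motivic measures and stable birational geometry},
Mosc. Math. J. \textbf{3} (2003), 85--95.

\bibitem[LS]{LS}
Q.~Liu, J.~Sebag, \emph{The Grothendieck ring of varieties and piecewise isomorphisms},
Math. Z. \textbf{265} (2010), 321--342.

\bibitem[MN]{MN}
C.~Madonna, V.~Nikulin, \emph{On a classical correspondence between K3 surfaces},
Proc. Steklov Inst. Math. \textbf{241} (2003), 120--153.

\bibitem[Mei]{Mei}
R.~Meinsma, \emph{Counterexamples to the Kuznetsov--Shinder L-equivalence conjecture},
arXiv:2503.21511.

\bibitem[Mil]{Mil}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Muk]{Muk}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3
surface}, Invent. Math. \textbf{77} (1984), 101--116.

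\bibitem[NS]{NS}
J.~Nicaise, J.~Sebag, \emph{The Grothendieck ring of varieties}, in: Motivic integration
and its interactions with model theory and non-Archimedean geometry, Vol.~I,
Cambridge University Press, 2011.

\bibitem[SZ]{SZ}
E.~Shinder, Z.~Zhang, \emph{L-equivalence for degree five elliptic curves, elliptic
fibrations and K3 surfaces}, arXiv:1907.01335.

\end{thebibliography}

\end{document}
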